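\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\p{\partial}
\def\TV{\operatorname{TV}}
\def\Ub{\bar U}
\def\Ut{\tilde U}
\def\zt{\tilde z}
\def\zh{\hat z}
\def\cb{\bar c}
\def\E{\mathcal E}
\def\D{\mathcal D}

\begin{document}

\title[Riemann solutions under periodic perturbations]{Asymptotic stability of Riemann solutions of arbitrary strength to the barotropic Euler equations under space-periodic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional barotropic Euler equations with a general convex pressure. This class contains the inviscid quasineutral limit of the Navier--Stokes--Poisson system for ions. For every Riemann solution without vacuum, whatever the strength of its waves, we prove two results. (1) Any perturbation that is small in $L^\infty$ generates a global entropy solution which stays uniformly close to the Riemann solution, once the shocks are placed on suitable Lipschitz curves. This extends the Glimm--Lax existence theorem from constant states to Riemann solutions. (2) If the perturbation is also periodic with zero average near each infinity, the solution converges uniformly at the optimal rate $t^{-1/2}$, and each shock acquires a finite shift. No zero-mass condition is imposed, and the shifts are given by a formula when there is no rarefaction wave.

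The proof combines a spreading estimate for front tracking approximations with a weighted relative entropy and a comparison argument for the anti-derivatives.
\end{abstract}
\maketitle

\section{Introduction}

In Lagrangian coordinates, the one-dimensional barotropic Euler equations are
\begin{equation}\label{euler}
\begin{cases}
v_t-u_x=0,\\
u_t+p(v)_x=0,
\end{cases}\qquad x\in\R,\ t>0.
\end{equation}
Here $v>0$ is the specific volume, $u$ is the velocity, and the pressure is smooth with $p'<0<p''$. We write $U=(v,u)$ and $F(U)=(-u,p(v))$. The law $p=v^{-\gamma}$ describes an isentropic gas. The law $p=(A+1)/v$ describes ions of temperature $A$ with Boltzmann electrons, in the inviscid and quasineutral limit of the Navier--Stokes--Poisson (NSP) system.

Let $\Ub_0$ equal $U_l$ for $x<0$ and $U_r$ for $x>0$, and assume that the corresponding Riemann solution $\Ub(x/t)$ contains no vacuum. It consists of a backward wave from $U_l$ to a state $U_m$ and a forward wave from $U_m$ to $U_r$. Each wave is a shock or a rarefaction, and a wave of zero strength is counted as a rarefaction. We consider bounded initial data $U_0$, and in particular data that keep oscillating at the far fields:
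\begin{equation}\label{data}
U_0(x)=U_l+P_l(x)\quad\text{for }x<-N,\qquad U_0(x)=U_r+P_r(x)\quad\text{for }x>N.
\end{equation}
The functions $P_l,P_r\in L^\infty$ are periodic with zero average, and their periods may differ.

Localized perturbations of Riemann solutions have been studied for a long time. For data of small total variation, Glimm \cite{Gl} constructed global solutions, and DiPerna \cite{Di75} and Liu \cite{Liu} described their large-time behavior. Perturbations of small total variation of strong waves were treated by Chern \cite{Ch}, Schochet \cite{Sc}, Bressan and Colombo \cite{BC95} and Lewicka \cite{Le}. For integrable perturbations, Chen and Frid \cite{CF2} obtained asymptotic stability in an averaged sense in the variable $x/t$. The relative entropy method \cite{Di79,LV,KV} gives $L^2$ stability of shocks up to a time-dependent shift.

For data that do not decay, the basic result is the theorem of Glimm and Lax \cite{GL}, extended by Bianchini, Colombo and Monti \cite{BCM}. It gives global solutions of genuinely nonlinear $2\times2$ systems for data that are $L^\infty$-close to a \emph{constant}, and periodic solutions decay like $1/t$. See also \cite{Da95,CF1}, and \cite{CFK} for recent work on the uniqueness of these solutions. For the full Euler system, periodic solutions need not decay \cite{TY}.

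The stability of waves under periodic perturbations was first studied by Xin, Yuan and Yuan \cite{XYY19,YY,XYY21} for convex scalar laws, with and without viscosity. They found that the oscillations at the far fields can shift a shock. For systems, the theory has been developed in the viscous case. Huang and Yuan \cite{HY} treated the isentropic Navier--Stokes equations, and Li, Mei and Yuan \cite{LMY} the NSP system. Both works impose a zero-mass type condition for shocks, and both rely on the exponential decay of the periodic solutions. To our knowledge, the inviscid results of \cite{XYY19,YY} have not been extended to any genuinely coupled system.

\medskip

In this paper we make that extension for \eqref{euler}, for all wave patterns and all strengths. First, every $U_0$ that is $L^\infty$-close to $\Ub_0$ generates a global entropy solution that remains uniformly close to $\Ub$ with displaced shocks. Second, under \eqref{data} the difference decays like $t^{-1/2}$ and the displacements converge. The precise statements are Theorems \ref{thm1} and \ref{thm2}. The perturbation is assumed small in $L^\infty$, with a threshold depending on $\Ub$, and we do not claim uniqueness in this class.

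There are three main difficulties. The first is that the problem never enters the regime of small variation. A periodic solution typically has variation of order $1/t$ per unit length, so the variation absorbed by a shock up to time $t$ is of order $\log t$. We therefore work on time intervals $[T,(1+\tau)T]$, and control the variation only on intervals of length $aT$, where $a$ is the size of the perturbation. A relative entropy bound and a one-sided estimate of Oleinik type restore the size $a$ at the end of each step.

The second is that a strong shock emits waves, and these satisfy no one-sided estimate. We use the fact that the waves \emph{entering} a shock have already had time to spread. They control the emitted ones.

The third is that the shock speed converges only like $1/t$, so the shift is a conditionally convergent integral. We compute it with anti-derivatives. To pass through a strong rarefaction, we use an entropy that vanishes on the rarefaction curve.

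Several tools are borrowed. The spreading of rarefactions is due to Glimm and Lax \cite{GL} (see \cite{BC98} for front tracking), and the factor $c^{-1/2}$ in our spreading estimate is Lax's integrating factor \cite{Lax64}. Recovering a uniform bound from an integral bound by a one-sided estimate is an idea of \cite{BCM}. The use of different weights on the two sides of a shock follows \cite{KV}, and the special entropy is of the kind studied in \cite[Chapter 12]{Da}.

Section 2 collects facts on waves and on front tracking. Section 3 introduces the ansatz and states the theorems, which are proved in Sections 4 and 5. Two lemmas on front tracking are proved in the appendix.

\section{Preliminaries}

We write $[f]$ for the right value minus the left value of $f$ at a jump. The sound speed and the Riemann invariants are
\[
c(v)=\sqrt{-p'(v)},\qquad z^\pm=u\pm\int_v^1c(\xi)\,d\xi .
\]
Smooth solutions satisfy $z^\pm_t\pm cz^\pm_x=0$, and $c$ is a function of $z^+-z^-$ with positive derivative. We call the two families $+$ and $-$. They are exchanged by $(x,u)\mapsto(-x,-u)$, so we often state a fact for one family only. We put $c_j=c(v_j)$ for $j=l,m,r$.

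An entropy solution is a weak solution, with values in a compact subset of $\{v>0\}$, that satisfies
\begin{equation}\label{ent}
\big(\tfrac12u^2+\Pi(v)\big)_t+(up(v))_x\le0,\qquad \Pi'=-p,
\end{equation}
in the weak form that includes the initial data.

\subsection{Weak waves and strong shocks}
The strength of a $\pm$ wave is $\alpha=[z^\pm]$. It is positive for rarefactions and negative for shocks. The following facts are classical \cite{Gl,GL,Da}.

\begin{lemma}\label{weak}
For states in a compact set and waves of small strength, the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item Across a $\pm$ wave, $[z^\mp]=O(|\alpha|^3)$. A shock dissipates the energy in \eqref{ent} at a rate at least $|\alpha|^3/C$, and produces any smooth entropy at a rate $O(|\alpha|^3)$.
\item When two waves $\alpha',\alpha''$ interact, the outgoing strength in each family differs from the sum of the incoming strengths of that family by at most $C|\alpha'\alpha''|(|\alpha'|+|\alpha''|)$.
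\end{enumerate}
\end{lemma}

If the $\pm$ wave of $\Ub$ is a shock, we denote its speed by $\sigma_\pm$. Then $c_r<\sigma_+<c_m$ and $c_l<|\sigma_-|<c_m$, respectively, and we set
\[
r_\pm=\frac{c_m-|\sigma_\pm|}{c_m+|\sigma_\pm|}\in(0,1).
\]

\begin{lemma}\label{strong}
Let the $+$ wave of $\Ub$ be a shock. States $U'$ near $U_m$ and $U''$ near $U_r$ are joined by a $+$ shock if and only if
\begin{equation}\label{G}
z^-(U')=G\big(z^+(U'),U''\big),
\end{equation}
where $G$ is smooth and $\p G/\p z^+=r_+^2$ at the base point. A Riemann problem with data near $(U_m,U_r)$ is solved by a weak $-$ wave and such a shock. The strength of the weak wave is a Lipschitz function of the data.
\end{lemma}

\begin{proof}
The Rankine--Hugoniot relation is $(u'-u'')^2=(p(v')-p(v''))(v''-v')$. Differentiating it in $U'$ at the base point gives $2\sigma_+du=-(c_m^2+\sigma_+^2)dv$, that is,
\[
(c_m+\sigma_+)^2dz^-=(c_m-\sigma_+)^2dz^+ .
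\]
Both assertions now follow from the implicit function theorem and Lemma \ref{weak}(i).
\end{proof}

\subsection{Front tracking approximations}
Fix $\nu>0$. Take piecewise constant data that are periodic, possibly constant, near $\pm\infty$, with one marked jump for each shock of $\Ub$. The shocks issued from the marked jumps are called \emph{strong}, and all other fronts are \emph{weak}. The strong shocks divide the $(x,t)$ plane into \emph{regions}. Riemann problems are solved exactly, and rarefactions are represented by fronts that move with the characteristic speed of their right state. As is usual for $2\times2$ systems \cite{Di76,AC}, no non-physical fronts are needed. The rules are as follows.
\begin{enumerate}[label=(F\arabic*)]
\item When two weak fronts meet, the outgoing wave in the family of an incoming front is a single front, called its \emph{successor}. All other weak waves are \emph{new}. A new rarefaction stronger than $\nu$ is divided into fronts of strength at most $\nu$.
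\item At least one front of each family leaves every interaction. Its strength may be zero.
\item Speeds are changed by arbitrarily small amounts, at most $\nu$. This is done so that fronts meet only in pairs, two rarefaction fronts of one family never meet, and shocks with $|\alpha|\ge\nu$ satisfy the strict Lax inequalities.
\end{enumerate}
In the next two lemmas the states lie in a compact set, the weak fronts are small, and the strong shocks are close to those of $\Ub$.

\begin{lemma}\label{finite}
As long as the total strength of the new waves is locally bounded, the set of interaction points is locally finite.
\end{lemma}

\begin{lemma}\label{char}
Suppose that all rarefaction fronts have strength at most $2\nu$. From each point of a region, and from each side of a front, one can draw a Lipschitz backward $+$ characteristic $y(t)$ with these properties.
\begin{enumerate}[label=\rm(\roman*)]
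\item It stays in the region until it reaches the initial time or the right side of the strong $-$ shock.
\item For almost every $t$, either it is off the fronts and $\dot y=c$, or it runs along one side of a $+$ front with $|\alpha|\le2\nu$.
\item Every $+$ front lies on the same side of it as its successor does. Two such curves do not cross.
\end{enumerate}
\end{lemma}

When a characteristic runs along a front, the state on it means the state on its side of that front. Lemmas \ref{finite} and \ref{char} are proved in the appendix.

\section{Ansatz and main results}

\subsection{Ansatz and main result for bounded perturbations}
Suppose that a Lipschitz curve $x=X_\pm(t)$ is given for each shock of $\Ub$. Let $\Omega_l=\{x<X_-(t)\}$ and $\Omega_r=\{x>X_+(t)\}$, a region being absent if the corresponding wave is a rarefaction. Let $\Omega_m$ be the remaining region.

We attach a \emph{background} $\Ub_j$ to each region. The backgrounds $\Ub_l\equiv U_l$ and $\Ub_r\equiv U_r$ are constant. The background $\Ub_m$ is obtained from $\Ub$ by replacing the state beyond each shock by $U_m$. Each $\Ub_j$ solves \eqref{euler} and is locally Lipschitz for $t>0$. The ansatz and the perturbation are
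\[
\Ub^X=\Ub_j\quad\text{in }\Omega_j,\qquad \Ut=(\tilde v,\tilde u)=U-\Ub^X,\qquad \zt^\pm=z^\pm(U)-z^\pm(\Ub^X).
\]
A bar indicates evaluation at the background, as in $\cb$ and $\bar z^\pm$. In each region, $\bar u$ and $\bar z^\pm$ are nondecreasing in $x$.

\begin{theorem}\label{thm1}
Let $\Ub$ be a Riemann solution of \eqref{euler} without vacuum. There are $\varepsilon_0>0$ and $C$ with the following property. If $\varepsilon:=\|U_0-\Ub_0\|_{L^\infty}\le\varepsilon_0$, then there are a global entropy solution $U$ with data $U_0$, and Lipschitz curves $X_\pm$ starting at the origin, such that
\[
\|U(\cdot,t)-\Ub^X(\cdot,t)\|_{L^\infty}+|X_\pm'(t)-\sigma_\pm|\le C\varepsilon^{2/3}\qquad\text{for }t>0.
\]
Moreover, $\TV(U(\cdot,t);I)\le C(|I|/t+\varepsilon^{2/3})$ for every interval $I$ contained in one region.
\end{theorem}

\subsection{Effective masses and main result for periodic perturbations}
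Assume \eqref{data}. For $j=l,r$, let $U^j=(v^j,u^j)$ be the periodic solution with data $U_j+P_j$ constructed in Lemma \ref{far} below. Let $\langle\cdot\rangle_l$ and $\langle\cdot\rangle_r$ denote the average over one period in $x<-N$ and in $x>N$. Define
\begin{equation}\label{M}
M_j=\Big\langle\int_0^x(U_0(y)-U_j)\,dy\Big\rangle_j-\Big(0,\int_0^\infty\big\langle p(v^j)-p(v_j)\big\rangle_j\,dt\Big).
\end{equation}
The time integral converges by Lemma \ref{far}.

\begin{theorem}\label{thm2}
Assume \eqref{data} and $\|U_0-\Ub_0\|_{L^\infty}\le\varepsilon_0$. Then the solution in Theorem \ref{thm1} can be constructed so that the following hold, with $C$ depending on the data.
\begin{enumerate}[label=\rm(\roman*)]
\item $\|U(\cdot,t)-\Ub^X(\cdot,t)\|_{L^\infty}\le C(1+t)^{-1/2}$. If both waves are shocks, the bound is $C(1+t)^{-1}$.
\item For each shock, $|X_\pm'-\sigma_\pm|\le C(1+t)^{-1}$, and the limit
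\[
X_\pm^\infty=\lim_{t\to\infty}(X_\pm(t)-\sigma_\pm t)
\]
exists. For large $t$, the solution ahead of the shock is exactly $U^l$ or $U^r$.
\item If both waves are shocks, the shifts are determined by
\[
X_-^\infty(U_m-U_l)+X_+^\infty(U_r-U_m)=M_l-M_r .
\]
\item If $\Ub$ is a single $+$ shock, the shift and a number $\mu$ are determined by
\[
X_+^\infty(U_r-U_l)+\mu\,(1,c_l)=M_l-M_r .
\]
If $\mu\ne0$, then $\|U(\cdot,t)-\Ub^X(\cdot,t)\|_{L^\infty}\ge t^{-1/2}/C$ for large $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\mu=0$ is the inviscid form of the zero-mass type condition in \cite{HY,LMY}. It can fail through periodic oscillations alone. Let $U_0=U_l$ for $x<0$ and $U_0=U_r+P_r$ for $x>0$, with $P_r\neq0$ even. Then $M_l=0$ and $M_r=(0,-\Delta)$, where $\Delta>0$ because $p$ is strictly convex. Hence
\[
\mu=\frac{\Delta}{\sigma_++c_l}>0,\qquad X_+^\infty=-\frac{\mu}{v_r-v_l}<0 .
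\]
The oscillations delay the shock and send a backward wave of size $t^{-1/2}$ into the gas behind it.
\end{remark}

\begin{remark}
Away from vacuum, the Eulerian and Lagrangian formulations are equivalent for bounded entropy solutions \cite{Wa}. Periodic perturbations of the density and the momentum with zero average, as in \cite{LMY}, become data of the form \eqref{data}.
\end{remark}

\section{Stability under bounded perturbations}

The proof of Theorem \ref{thm1} rests on \textit{a priori} estimates over one time step $[T,(1+\tau)T]$.

\subsection{\textit{A priori} estimates}
Fix a large $\lambda$, more than twice every wave speed near $\Ub$. We shall choose constants $L,\tau,K,K',a_0$, in this order, with $L,K,K'$ large and $\tau,a_0$ small. In this section $C$ does not depend on $\tau,K,K'$, whereas $C_*$ may. Neither depends on $a$, $T$ or $\nu$. The \emph{emission zones} are
\[
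Z^+(t)=\big(X_-(t),X_-(t)+\lambda\tau t\big),\qquad Z^-(t)=\big(X_+(t)-\lambda\tau t,X_+(t)\big),
\]
and are empty if the shock is absent.

We say that $U(\cdot,T)$ satisfies $H(T,a)$ if $|X_\pm(T)-\sigma_\pm T|\le\tau T$ and, for every open interval $I$ of length at most $aT$ in one region,
\begin{equation}\label{H}
\begin{aligned}
&\sup_I|\zt^\pm|\le La,&&\TV(z^\pm;I)\le K'a,\\
&\sup_I|\zt^\pm|\le a,&&\TV(z^\pm;I)\le Ka\qquad\text{if }I\cap Z^\pm(T)=\emptyset .
\end{aligned}
\end{equation}
In each region, the \emph{label} $\zeta^\pm(x,t)$ is the position at time $T$ of the $\pm$ characteristic of the background through $(x,t)$. In $\Omega_m$ we put $\zh^\pm=z^\pm-z^\pm(U_m)$. Pointwise values mean one-sided limits in $x$.

\begin{proposition}\label{step}
There is $L$ such that, for every sufficiently small $\tau$, there are $K,K',a_0$ with the following property. If $H(T,a)$ holds with $a\le a_0$, then $U$ and $X_\pm$ extend to $T\le t\le T':=(1+\tau)T$, with $U$ an entropy solution and $X_\pm$ Lipschitz. The extension does not depend on $a$, and satisfies:
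\begin{enumerate}[label=\rm(\roman*)]
\item $|\Ut|+|X'_\pm-\sigma_\pm|\le C_*a$, and $\TV(U(\cdot,t);I)\le C_*a$ for $I$ in one region with $|I|\le aT$.
\item If $0<y-x\le aT$ and both points are at distance at least $\lambda\tau T$ from the strong shocks, then
\[
z^\pm(y,t)-z^\pm(x,t)\le C\,\frac{y-x}{t-T}+C_*a^2 .
\]
\item For $(x,t)\in\Omega_m$, there is $(x',T)\in\overline{\Omega_m}$ such that either
\begin{equation}\label{trA}
|x'-\zeta^+(x,t)|\le aT,\qquad|\zh^+(x,t)|\le|\zh^+(x',T)|+C_*a^2,
\end{equation}
or $x\in\overline{Z^+(t)}$, $x'\in\overline{Z^+(T)}$ and
\begin{equation}\label{trB}
|\zh^+(x,t)|\le r_-^2|\zh^-(x',T)|+C\sup_{y<X_-(T)}|\Ut(y,T)|+C_*a^2 .
\end{equation}
The symmetric statement holds for $\zh^-$.
\item $H(T',a')$ holds for $a/2\le a'\le a$, provided that $|\zt^\pm(\cdot,T')|\le a'$ or that $a'\ge C_*\E^{1/3}$, where
\[
\E=\sup_{T\le t\le T'}\ \sup_x\ \frac1T\int_x^{x+T}|\Ut(y,t)|^2dy .
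\]
\end{enumerate}
\end{proposition}

By scaling we take $T=1$. We choose $\tau$ so small that, within distance $3\lambda\tau$ of a strong shock, the backgrounds are constant and there is no other strong shock. Approximate $U(\cdot,1)$ by sampling, with uniform error $\nu$, and mark the jumps at $X_\pm(1)$. Unless the data are periodic near infinity, replace them by $U_l$ or $U_r$ for $|x|>1/\nu$. This preserves \eqref{H} up to $O(\nu)$ and one extra jump of size $a$ on each side, which is harmless below. We take $\nu\le a^2$ and, until we pass to the limit, write $U$ for the front tracking approximation.

We keep account of strengths by \emph{packets} that travel with the weak fronts. At $t=1$, each weak front receives a packet of weight $|\alpha|$. When two weak fronts meet, each outgoing front inherits the packets of the incoming fronts of its family. It also receives a new packet, whose weight is the absolute difference between its strength and the sum of their strengths. At a strong shock the incoming packets are deleted, and each outgoing weak front receives a packet of weight $|\alpha|$. These packets, and those issued from the marked jumps, are called \emph{emitted}. The total weight carried by a front is always at least $|\alpha|$.

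We make the \textit{a priori} assumptions:
\begin{enumerate}[label=(A\arabic*)]
\item $|\zt^\pm|\le2La$;
\item in each region and family, the packets born with label in any interval of length $a$ have total weight at most $4K'a$;
\item rarefaction fronts have strength at most $2\nu$.
\end{enumerate}
By (A1), all weak fronts have $|\alpha|\le Ca$. Moreover, the speeds of the weak $\pm$ fronts and of the $\pm$ characteristics differ from $\pm\cb$ by at most $Ca$. So, for small $\tau$,
\begin{equation}\label{drift}
\zeta^\pm\text{ changes by at most }Ca\tau\le a\text{ along each $\pm$ packet or characteristic.}
\end{equation}
The labels are bi-Lipschitz in $x$. Thus (A2) has two consequences. At any time, the packets in an interval of length $O(a)$ weigh at most $C_*a$. The $-$ packets that meet a given $+$ packet or $+$ characteristic weigh at most $C_*$, and each meets it only once.

\begin{lemma}\label{weights}
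Let $J$ be an interval of length $a$. Among the $+$ packets born with label in $J$, those born at interactions of weak fronts weigh at most $C_*a^2$, and the emitted ones weigh at most $CKa$. Consequently, for suitable $K'$ and $a_0$, {\rm(A2)} holds with $3K'a$ and {\rm(A3)} with $3\nu/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{weak}, an interaction of weak fronts creates weight at most $Ca|\alpha'\alpha''|$. Two packets cross or merge at most once. So a sum of terms $|\alpha'\alpha''|$ is bounded by the sum of the products of the weights, over the pairs of packets involved.

The $+$ packets involved weigh at most $C_*a$, and the $-$ packets involved weigh at most $C_*$. Hence the $(+,-)$ interactions contribute at most $C_*a^2$, and the $(+,+)$ interactions at most $C_*a^3$. The $-$ labels involved are covered by $C/a$ intervals of length $a$, and two $-$ packets can merge only if their labels at birth differ by at most $2a$. Hence the $(-,-)$ interactions contribute at most $Ca\cdot a^{-1}(C_*a)^2$.

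The emitted packets with label in $J$ leave the $-$ shock during a time interval of length at most $Ca$. By Lemma \ref{strong}, their weight is at most $C$ times that of the packets absorbed in this time, plus $Ca$ for the marked jump. The absorbed packets have labels in intervals of length $Ca$. They were not emitted, since the other shock is too far away. So each was born at a weak interaction, or at $t=1$ outside the emission zone of its family. By the second line of \eqref{H}, they weigh at most $CKa+C_*a^2$.

The remaining initial packets weigh at most $\frac32K'a$. Taking $K'\ge CK$ improves (A2). Finally, a rarefaction front is born with strength at most $\nu$ and is weakened by shocks of its own family. Crossing a front $\alpha$ of the other family multiplies its strength by at most $1+Ca|\alpha|$. The total factor is at most $e^{C_*a}\le3/2$.
\end{proof}

Call a backward characteristic \emph{old} if it reaches $t=1$, and \emph{young} if it ends on a strong shock at a later time.

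\begin{lemma}\label{transport}
Along a $+$ characteristic, $z^+$ varies by at most $C_*a^2$, and $\zt^+$ by at most $Ca\tau+C_*a^2$. For suitable $L$, we have $|\zt^+|\le La/2$ on young characteristics and $|\zt^+|\le3La/2$ everywhere. Moreover, alternative {\rm(iii)} of Proposition \ref{step} holds.
\end{lemma}

\begin{proof}
The characteristic crosses no $+$ front. So $z^+$ changes along it only at points that lie on $-$ fronts. Let $b$ be the sum of the absolute strengths of the $-$ fronts entering or leaving such a point. By Lemma \ref{weak}, the change there is at most $Cb^3\le Ca^2b$. This includes the case in which the characteristic enters a $+$ wave born at a $(-,-)$ interaction. The sum of all the $b$ is at most $C_*$, which proves the first bound. The second follows from
\[
\tfrac{d}{dt}\bar z^+(y(t),t)=(\dot y-\cb)\,\p_x\bar z^+=O(a).
\]

At the foot of an old characteristic, $z^+$ lies between the two one-sided values of the data, up to $O(a^3)$. At a marked jump, one of these values is replaced by the new trace of the shock. At the end point of a young characteristic, $z^+$ lies between two consecutive right traces of the $-$ shock, again up to $O(a^3)$. By Lemma \ref{strong}, each trace satisfies
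\[
|\zt^+|\le r_-^2|\zt^-|+C|\Ut_{\rm left}|+C_*a^2 .
\]
The three invariants on the right-hand side are carried by old characteristics that start outside their emission zones and see a constant background. Together with \eqref{drift}, this gives \eqref{trA} or \eqref{trB}. It also shows that the traces satisfy $|\zt^+|\le C_0a+C_*a^2$, with $C_0$ independent of $L$. We take $L=4C_0+4$, and the remaining bounds follow for small $\tau$ and $a_0$.
\end{proof}

The improved bounds in Lemmas \ref{weights} and \ref{transport} imply that (A1)--(A3) still hold just after the next interaction. By continuation and Lemma \ref{finite}, the approximation exists on $[1,1+\tau]$ and satisfies them there. The next lemma contains the effect of genuine nonlinearity.

\begin{lemma}\label{spread}
Let $y_0\le\dots\le y_k$ be $+$ characteristics drawn from time $t$ in one region, all defined on $[t',t]$, with $y_k(t)-y_0(t)\le2a$. Let $\Delta_j$ be the increment of $z^+(\cdot,t)$ from $y_{j-1}$ to $y_j$. Then
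\[
\sum_{j=1}^k\max\{\Delta_j,0\}\le C\,\frac{y_k(t)-y_0(t)}{t-t'}+C_*a^2+Ck\nu .
\]
\end{lemma}

\begin{proof}
By \eqref{drift}, $y_k-y_0\le Ca$ on $[t',t]$. So at each time $U$ oscillates by at most $Ca$ between these curves. Between $y_{j-1}$ and $y_j$ at time $s$, let $\mu_j(s)$ be the sum of the signed strengths of the $+$ fronts, and $m_j(s)$ the sum of the absolute strengths of all fronts. Let $g_j$ be the weight of the $+$ packets born there during $(t',t]$. Lemmas \ref{char} and \ref{weights} give
\[
|\mu_j(s)-\mu_j(t)|\le g_j,\qquad\sum_jg_j\le C_*a^2,\qquad\sum_jm_j(s)\le C_*a .
\]

Consider the weighted width $w_j(s)=\int_{y_{j-1}}^{y_j}c^{-1/2}dx$. Let a front have speed $\sigma$ and sound speeds $c',c''$ on its two sides, and put
\[
\Theta=\big[c^{-1/2}(c-\sigma)\big]=\big[c^{1/2}\big]\Big(1+\frac{\sigma}{\sqrt{c'c''}}\Big).
\]
By Lemma \ref{char}(ii), $\dot w_j=\sum\Theta+O(\nu)$ for almost every $s$, where the sum is over the fronts between the two curves. For a $-$ front the last factor is $O(a)$, so $\Theta=O(a|\alpha|)$. For a $+$ front it is $2+O(a)$, so $\Theta=\kappa(s)\alpha+O(a|\alpha|)$. Here $\kappa(s)$ is the value of $2\,\p c^{1/2}/\p z^+$ on $y_0$, and $1/C\le\kappa\le C$. Therefore
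\[
\dot w_j=\kappa\mu_j+O(am_j+\nu).
\]
Integrating and using $w_j(t')\ge0$, we obtain
\[
(t-t')\max\{\mu_j(t),0\}\le Cw_j(t)+C\int_{t'}^t(g_j+am_j+\nu)\,ds .
\]
Since $\Delta_j=\mu_j(t)+O(a^2m_j(t))$, summation over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
The approximations have uniformly bounded local variation and are Lipschitz in time with values in $L^1_{\rm loc}$. Their strong shocks are uniformly Lipschitz. By the usual argument \cite[Chapter 7]{Br}, a subsequence converges to an entropy solution as $\nu\to0$. At each time the convergence is pointwise almost everywhere along a further subsequence. Statements (i), (ii) and (iii) follow from (A1) and (A2), from Lemma \ref{spread} with $k=1$, and from Lemma \ref{transport}.

To prove (iv), we first bound the variation at time $T'$. Take points $x_0<\dots<x_k$ in one region, with $x_k-x_0\le2a$, and draw their $+$ characteristics. The young ones, if any, come first, and there are none outside $Z^+(T')$. For the old ones, we use
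\[
\sum|\Delta_j|\le2\sum\max\{\Delta_j,0\}+\Big|\sum\Delta_j\Big| .
\]
By Lemma \ref{spread} and (A1), this is at most $Ca/\tau+C_*a^2+Ck\nu$. We choose $K$ so that $Ca/\tau\le Ka/4$.

The $+$ fronts between two young characteristics carry only packets that were emitted or born at weak interactions. By Lemma \ref{weights}, the increments between young characteristics therefore add up to at most $CKa+C_*a^2$. The increment between the last young one and the first old one is at most $Ca$. Now let $\nu\to0$ with the points fixed. On intervals of length $2a$, the variation of $z^+(\cdot,T')$ is at most $Ka/2$ outside $Z^+(T')$. It is at most $K'a/2$ everywhere if $K'\ge CK$.

Next we bound $\zt^+$ on an old characteristic $y$. Let $t_1=1+\tau/2$, and let $b$ be the value of $|\zt^+|$ on $y$ at $t_1$. On $[1+\tau/4,t_1]$, the curve is at distance at least $\tau/C$ from the strong shocks, since it is transversal to them and meets neither during $(1,T')$. So Lemma \ref{spread} applies on this time interval to all characteristics drawn within distance $a$ of $y(t_1)$. As $\bar z^+$ is nondecreasing, the increments of $\zt^+$ obey the same upper bound.

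Thus either $b\le C_*a^2$, or $|\zt^+(\cdot,t_1)|\ge b/2$ on an interval of length $\tau b/C$ on one side of $y(t_1)$. In the second case $b^3\le C_*\E+o(1)$ as $\nu\to0$. By Lemma \ref{transport}, old characteristics therefore end with
\[
|\zt^+(\cdot,T')|\le Ca\tau+C_*a^2+C_*\E^{1/3}+o(1)\le a/4+C_*\E^{1/3}+o(1),
\]
while young ones end with $|\zt^+|\le La/2$. The condition on $X_\pm(T')$ follows from (i). These bounds and their analogues for $z^-$ prove (iv).
\end{proof}

\subsection{Relative entropy}
Define
\begin{gather*}
\eta=\tfrac12\tilde u^2+\Pi(v)-\Pi(\bar v)+p(\bar v)\tilde v,\qquad q=\tilde u\,(p(v)-p(\bar v)),\\
Q=p(v)-p(\bar v)-p'(\bar v)\tilde v\ge0 .
\end{gather*}
Then $\eta$ is comparable to $|\Ut|^2$, and we may assume that $\lambda$ was chosen so that $|q|\le\lambda\eta$. Let $\D\ge0$ be the energy dissipation measure in \eqref{ent}, restricted to the complement of the strong shocks.

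\begin{lemma}\label{rel}
Let $\omega=1$ in $\Omega_m$, and $\omega=\omega_0$ in $\Omega_l\cup\Omega_r$, where $\omega_0\ge1$ is a large constant. If $U$ is an entropy solution of locally bounded variation and $\|\Ut\|_{L^\infty}$ is small, then
\[
(\omega\eta)_t+(\omega q)_x+\D\le0 .
\]
\end{lemma}

\begin{proof}
In each region, $\eta_t+q_x+\D=-\bar u_xQ\le0$. Up to cubic terms,
\[
4\eta=(\zt^+)^2+(\zt^-)^2,\qquad 4q=\cb\big((\zt^+)^2-(\zt^-)^2\big).
\]
On the $+$ shock, the traces satisfy \eqref{G} and $X_+'-\sigma_+$ is bounded by their deviations. The measure $(\omega\eta)_t+(\omega q)_x$ has density $[\omega(q-X_+'\eta)]$ there. Up to cubic terms, four times this density equals
\begin{align*}
&-\omega_0\big\{(\sigma_+-c_r)(\zt^+)^2+(\sigma_++c_r)(\zt^-)^2\big\}_{\rm right}\\
&\qquad-\big\{(c_m-\sigma_+)(\zt^+)^2-(c_m+\sigma_+)(\zt^-)^2\big\}_{\rm left}.
\end{align*}
To first order, $\zt^-_{\rm left}=r_+^2\zt^+_{\rm left}+O(|\Ut_{\rm right}|)$. Since $(c_m+\sigma_+)r_+^4=r_+^3(c_m-\sigma_+)$, the form is negative definite in $\zt^+_{\rm left}$ and $\Ut_{\rm right}$ for large $\omega_0$. It then absorbs the cubic terms. The $-$ shock is symmetric.
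\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $T_n=(1+\tau)^n$ for $n\in\mathbb Z$, and $a=B\varepsilon^{2/3}$ with $B$ large. Replace $U_0$ by its averages on a mesh of size at most $h$, and by $\Ub_0$ near the origin. For small times, the solution $U^h$ is a juxtaposition of Riemann solutions, and the one at the origin is $\Ub$. So $H(T_n,a)$ holds for some very negative $n$.

As long as $U^h$ is continued by Proposition \ref{step}, Lemma \ref{rel} gives
\begin{equation}\label{L2}
\int_x^{x+t}|\Ut^h(y,t)|^2dy\le C\int_{x-\lambda t}^{x+t+\lambda t}|U_0^h-\Ub_0|^2dy\le C\varepsilon^2t .
\end{equation}
Thus $\E\le C\varepsilon^2$. For large $B$, part (iv) applies with $a'=a$, and $H(T_n,a)$ propagates to all later $n$.

The bounds in (i) do not depend on $h$. A subsequence therefore converges on $0<t\le1$, together with its shock curves, to an entropy solution with data $U_0$. The limit satisfies \eqref{L2} and $H(1,a)$. We continue it for $t\ge1$ by applying Proposition \ref{step} to the limit itself. Lemma \ref{rel} again gives $\E\le C\varepsilon^2$, so the continuation is global. The estimates of the theorem follow from (i).
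\end{proof}

\section{Stability under periodic perturbations}

We now assume \eqref{data}. Constants may depend on the data, and $t$ is large. We say that a solution \emph{has rate} $\beta$ if $H(T_n,BT_n^{-\beta})$ holds for some $B$ and all large $n$. In that case $|\Ut|\le Ct^{-\beta}$.

To establish a rate $\beta\le1$, it is enough to verify one of the two conditions in Proposition \ref{step}(iv) along the sequence
\begin{equation}\label{seq}
a_{n+1}=\max\{a_n/2,\,BT_{n+1}^{-\beta}\},
\end{equation}
started at a large index. Indeed, $a_n=BT_n^{-\beta}$ eventually, because $1+\tau<2$.

\subsection{Far fields and equations}

\begin{lemma}\label{far}
The solution $U$ can be constructed together with periodic solutions $U^l,U^r$, with data $U_j+P_j$, so that $U=U^l$ for $x<-N-\lambda t$ and $U=U^r$ for $x>N+\lambda t$. If $\Omega_j$ is present, $j=l,r$, then $U=U^j$ in $\Omega_j$ for large $t$. Moreover, $|U^j-U_j|\le C/(1+t)$.
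\end{lemma}

\begin{proof}
Construct $U^j$ as in Section 4, with a constant background, the same $\tau$, and periodic meshes and approximations. No front enters the set $\{x<-N-\lambda t\}$. So the approximations of $U$ can be taken equal to those of $U^l$ there, and we use common subsequences.

If the $-$ wave is a shock, choose $\lambda'\in(c_l,|\sigma_-|)$. No front is emitted into $\Omega_l$, and the fronts in $\Omega_l$ have speeds greater than $-\lambda'$. So the same can be done on $\{x<\min(X_-(t),-N-\lambda't)\}$, which equals $\Omega_l$ for large $t$. The right side is symmetric.

The decay is that of Glimm and Lax, and we check it for our solutions. Once $a_nT_n$ exceeds the period, Proposition \ref{step}(ii) and periodicity bound the oscillation of $U^j(\cdot,T_{n+1})$ by $C/T_n+Ca_n^2$. The average of $U^j$ is $U_j$. So \eqref{seq} applies with $\beta=1$ and $B$ large.
\end{proof}

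Let $W$ be the Lipschitz function with $W_x=U$, $W_t=-F(U)$ and $W(0,0)=0$. In each region, define the anti-derivative of the perturbation by
\[
\Phi=(\Phi^v,\Phi^u)=W-\big(x\Ub^X-tF(\Ub^X)\big).
\]
Then $\Phi_x=\Ut$ and $\Phi_t=(\tilde u,\,p(\bar v)-p(v))$. On the sets where $U=U^j$ by Lemma \ref{far}, $\Phi$ is periodic in $x$. Its average has time derivative $(0,-\langle Q\rangle_j)=O(t^{-2})$. Hence
\begin{equation}\label{Phifar}
\Phi=M_j+O(1/t)\quad\text{on these sets.}
\end{equation}
Continuity of $W$ across the $+$ shock gives the exact relation
\begin{equation}\label{Phijump}
\Phi_{\rm left}-\Phi_{\rm right}=(X_+(t)-\sigma_+t)(U_r-U_m),
\end{equation}
and likewise across the $-$ shock.

In $\Omega_m$ put $\varphi^\pm=\cb^{-1/2}(\Phi^u\mp\cb\,\Phi^v)$. For $x\le0$ we have $\cb_t-\cb\,\cb_x=0$, and a direct computation gives
\begin{equation}\label{phi}
\begin{aligned}
(\p_t-\cb\,\p_x)\varphi^-&=-\cb^{-1/2}Q,\\
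(\p_t+\cb\,\p_x)\varphi^+&=-\cb^{-1/2}Q-\cb_x\varphi^-,\\
\p_x\varphi^-&=\cb^{-1/2}(\tilde u+\cb\,\tilde v)-\frac{\cb_x}{2\cb}\,\varphi^+ .
\end{aligned}
\end{equation}
These equations also hold wherever $\cb$ is constant. Since $U_r-U_m$ is parallel to $(1,-\sigma_+)$, relations \eqref{Phifar} and \eqref{Phijump} yield constants $k_\pm$ such that
\begin{equation}\label{phibc}
\varphi^\mp=-r_\pm\varphi^\pm+k_\pm+O(1/t)\quad\text{on }x=X_\pm(t).
\end{equation}

\subsection{Decay estimates}
The decay is improved in several steps. We start from the relative entropy.

\begin{lemma}\label{third}
The solution has rate $1/3$, and $\D\big(\{|x|<N+\lambda t,\ t>1\}\big)<\infty$.
\end{lemma}

\begin{proof}
Integrate the inequality of Lemma \ref{rel} over this set. By Lemma \ref{far}, the flux through its sides is $O(t^{-2})$. So the total dissipation and $\int_{|x|<N+\lambda t}|\Ut|^2dx$ are bounded. Outside the set, $|\Ut|\le C/t$. Hence $\E\le C/T$, and \eqref{seq} applies with $\beta=1/3$.
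\end{proof}

Let $\Sigma^+=\Omega_m$ if the $+$ wave is a shock, and $\Sigma^+=\Omega_m\cap\{x\le c_mt/2\}$ otherwise. Define $\Sigma^-$ symmetrically. On $\Sigma^\pm$ we have $\zt^\pm=\zh^\pm$. The line $x=0$, and the sector between this line and any shock, lie in both sets.

\begin{lemma}\label{trans}
If the solution has rate $\beta\in[1/3,1/2]$, then $|\zt^\pm|\le Ct^{-2\beta}$ on $\Sigma^\pm$.
\end{lemma}

\begin{proof}
Start from a point of $\Sigma^+$ and apply Proposition \ref{step}(iii) repeatedly. On $\Sigma^+$, the quantity $\cb-x/t$ has a positive lower bound. So each step \eqref{trA} across a full time interval lowers $x/t$ by a definite amount, at the cost of an error $Ct^{-2\beta}$. After a bounded number of steps we reach $x<-N-\lambda t$, where $\zh^+=O(1/t)$, or else \eqref{trB} occurs. In the second case the $-$ wave is a shock, so $\Sigma^-=\Omega_m$, and we continue in the same way with $\zh^-$. Unless both waves are shocks, the process stops after a bounded number of steps, and the lemma follows.

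If both waves are shocks, a round trip between them multiplies the value by $(r_-r_+)^2=\Lambda^{-2}$, where $\Lambda=1/(r_-r_+)>1$. Along background characteristics, it divides the time by
\[
\frac{c_m+\sigma_+}{c_m-|\sigma_-|}\cdot\frac{c_m+|\sigma_-|}{c_m-\sigma_+}=\Lambda .
\]
Along our chain of points the factor is $\Lambda(1+O(\tau))$, which is at most $\Lambda^{3/2}$ for small $\tau$. The errors are therefore bounded by $C\sum_k\Lambda^{-2k}(\Lambda^{-3k/2}t)^{-2\beta}\le Ct^{-2\beta}$. The value remaining when the chain reaches bounded times contributes $O(t^{-4/3})$.
\end{proof}

\begin{lemma}\label{middle}
If the solution has rate $1/3$, then $\Phi(0,t)$ is bounded. If it has rate $1/2$, then $\Phi(0,t)$ converges to a limit $M_m$, and the traces of $\Phi$ from $\Omega_m$ on the shocks converge to $M_m$ as well.
\end{lemma}

\begin{proof}
Let $\beta\in\{1/3,1/2\}$ be the rate.

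\textbf{Step 1.} Suppose that the $-$ wave is a rarefaction. We prove the assertion for $\varphi^+(0,t)$. The background values in $x\le0$ lie on a segment of the line $\zh^+=0$. Entropy pairs $(\eta_*,q_*)$ are defined by
\[
\frac{\p q_*}{\p z^\pm}=\pm c\,\frac{\p\eta_*}{\p z^\pm}.
\]
Eliminating $q_*$ gives a linear hyperbolic equation for $\eta_*$, with characteristics $z^\pm=\text{const}$. In a rectangle around the segment, solve the Goursat problem with $\eta_*=0$ on $\zh^+=0$ and $\eta_*=\zh^+$ on $\zh^-=0$. We may take $q_*=0$ on $\zh^+=0$. Then
\[
\eta_*=(c_m/c)^{1/2}\zh^++O(|\zh^+|^2),\qquad q_*=c\,\eta_*+O(|\zh^+|^2).
\]

For $t_1<t_2$, consider the domain bounded by the lines $x=0$ and $x=-N-\lambda t$ and by the background $+$ characteristics through $(0,t_1)$ and $(0,t_2)$. We integrate $\p_t\eta_*+\p_xq_*$ over it. By Lemma \ref{weak}(i), this measure is bounded in absolute value by $C\D$. The boundary terms are as follows.

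On the two characteristics, $|q_*-\cb\,\eta_*|\le C|\zt^+||\Ut|\le Ct^{-3\beta}$ by Lemma \ref{trans}. The times on the $i$-th one are comparable to $t_i$, so these terms contribute $O(t_1^{1-3\beta})$. On $x=-N-\lambda t$, the flux is a constant multiple of the derivative of $\varphi^+$ along the line, up to $O(t^{-2})$. By \eqref{Phifar}, it contributes $O(1/t_1)$. On $x=0$,
\[
q_*=-c_m^{1/2}\p_t\varphi^++O(|\Ut|^2),\qquad|\Ut|^2\le Ct^{-4\beta}.
\]
Altogether,
\[
|\varphi^+(0,t_2)-\varphi^+(0,t_1)|\le Ct_1^{1-3\beta}+C\D\big(\{|x|<N+\lambda t,\ t>t_1/C\}\big).
\]
By Lemma \ref{third}, this is bounded for $\beta=1/3$, and tends to zero as $t_1\to\infty$ for $\beta=1/2$. Symmetrically, the assertion holds for $\varphi^-(0,t)$ if the $+$ wave is a rarefaction.

\textbf{Step 2.} In the sector between $x=0$ and a shock, $Q\le Ct^{-4/3}$ and $\cb=c_m$. By \eqref{phi}, each of $\varphi^\pm$ changes by $O(t^{-1/3})$ along its background characteristic across the sector.

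If only the $+$ wave is a shock, the conclusion of Step 1 passes from $\varphi^+(0,t)$ to $\varphi^+$ on the shock. By \eqref{phibc} it passes to $\varphi^-$ on the shock, and from there to $\varphi^-(0,t)$. The case of a single $-$ shock next to a $+$ rarefaction is symmetric.

If both waves are shocks, the two affine relations in \eqref{phibc} have a unique constant solution. A round trip multiplies the deviation from it by $r_-r_+<1$ and adds $o(1)$. So the deviation tends to zero.
\end{proof}

\begin{lemma}\label{half}
The solution has rate $1/2$.
\end{lemma}

\begin{proof}
By symmetry and Lemmas \ref{far} and \ref{trans}, we only need to bound $\zt^-$ in
\[
S=\{-N-\lambda t\le x\le0,\ t\ge t_0\}
\]
when the $-$ wave is a rarefaction. We use the rate $1/3$. By \eqref{Phifar} and Lemma \ref{middle}, $\Phi$ is bounded on the boundary of $S$. Since $Q\ge0$, the first equation of \eqref{phi} shows that $\varphi^-$ is bounded above in $S$.

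For the lower bound, suppose that $|\varphi^+|\le Ct^\gamma$ in $S$, with $1/3\le\gamma\le2/3$. Put $b=t^{\gamma-1}$ and $f=\p_x\varphi^-$. By \eqref{phi} and Lemma \ref{trans},
\begin{equation}\label{f}
f=\cb^{-1/2}\zt^-+O(b),\qquad Q\le C(f^2+b^2).
\end{equation}
Proposition \ref{step}(ii) then gives, for $T_n<t\le T_{n+1}$ and $0<y-x\le\sqrt t$,
\begin{equation}\label{fol}
f(y,t)-f(x,t)\le C\,\frac{y-x}{t-T_n}+Cb .
\end{equation}

Let $\varphi_\delta$ be the average of $\varphi^-$ over $(x-\delta,x+\delta)$. It is of class $C^1$ in $(x,t)$. Suppose that $\varphi_\delta(\cdot,t)$ has an interior minimum at $x_0$. Then $f$ has zero average on $(x_0-\delta,x_0+\delta)$. Also, there are points $x$ arbitrarily close to $x_0$ with $f(x+\delta,t)\ge f(x-\delta,t)$, for otherwise $\varphi_\delta$ would be strictly concave near $x_0$. By \eqref{fol}, it follows that
\[
|f|\le Cb+C\min\{1,\delta/(t-T_n)\}\quad\text{on }(x_0-\delta,x_0+\delta).
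\]
Averaging the first equation of \eqref{phi} gives
\[
\p_t\varphi_\delta(x_0,t)\ge-Cb^2-C\delta-C\min\{1,\delta/(t-T_n)\}^2 .
\]
We integrate this inequality for the minimum of $\varphi_\delta$ and let $\delta\to0$. Together with the upper bound, this yields
\begin{equation}\label{gam}
|\varphi^-|\le C+C\int_{t_0}^ts^{2\gamma-2}ds\quad\text{in }S .
\end{equation}

We may first take $\gamma=2/3$, because $|\Phi_x|\le Ct^{-1/3}$. Then $|\varphi^-|\le Ct^{1/3}$. Now integrate the second equation of \eqref{phi} along background $+$ characteristics from the left side of $S$. Since $Q\le Ct^{-2/3}$ and $|\cb_x|\le C/t$, we get $|\varphi^+|\le Ct^{1/3}$. So \eqref{gam} holds with $\gamma=1/3$, and $\varphi^-$ is bounded.

Finally, at $t=T_{n+1}$, compare $f(x,t)$ with its averages over $(x-\sqrt t,x)$ and $(x,x+\sqrt t)$. These averages are $O(t^{-1/2})$, so \eqref{fol} gives $|f|\le Ct^{-1/2}$. Within distance $\sqrt t$ of $x=0$ we use Lemma \ref{trans} instead, and beyond the left side of $S$ we use \eqref{Phifar}. By \eqref{f}, $|\zt^-(\cdot,T_{n+1})|\le CT_{n+1}^{-1/2}$. So \eqref{seq} applies with $\beta=1/2$.
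\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{half} gives the rate $t^{-1/2}$. Lemmas \ref{far} and \ref{trans}, with $\beta=1/2$, give $|\Ut|\le C/t$ on both sides of each shock, and everywhere if there are two shocks. This proves (i) and the bound on $X_\pm'$. By \eqref{Phifar}, \eqref{Phijump} and Lemma \ref{middle}, the shifts converge, with
\begin{equation}\label{shifts}
X_+^\infty(U_r-U_m)=M_m-M_r,\qquad X_-^\infty(U_m-U_l)=M_l-M_m
\end{equation}
for the shocks that are present. This proves (ii), and adding the two relations proves (iii).

For (iv), we have $U_m=U_l$ and $\cb=c_l$ in $\Omega_m$. Put $y=x+c_lt$. We claim that, for some $B_0$,
\begin{equation}\label{tail}
|\zt^-(x,t)|\le C/|y|\qquad\text{if }(x,t)\in\Omega_m,\quad x\ge-N-\lambda t,\quad|y|\ge B_0\sqrt t .
\end{equation}
In $\Sigma^-$ this follows from Lemma \ref{trans}. Elsewhere, apply \eqref{trA} repeatedly to the $-$ family. The total change of $y$ is at most $C\sum_{T_n\le t}T_n^{1/2}\le|y|/2$. So the chain first enters $\Sigma^-$ or $\{x<-N-\lambda t\}$ at a time $t'$ comparable to $|y|$, and there $|\zt^-|\le C/t'$. The errors add up to at most $C\sum_{T_n\ge t'}T_n^{-1}\le C/t'$. This proves \eqref{tail}.

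Thus $Q\le Ct^{-2}+C\min\{t^{-1},y^{-2}\}$ between the line $x=-N-\lambda t$ and the shock. The integral of $Q$ along the $+$ characteristic that reaches the shock at time $t$ is therefore $O(t^{-1/2})$. By \eqref{phi}, $M_l$ and $M_m$ give the same value of $\Phi^u-c_l\Phi^v$. That is, $M_l-M_m=\mu(1,c_l)$ for some $\mu$. With \eqref{shifts}, this proves the formula in (iv).

Finally, let $B\ge B_0$, and follow the $-$ characteristics $y=\pm B\sqrt t$ backward from time $t$ to the lines $x=0$ and $x=-N-\lambda t$. By \eqref{tail}, $\varphi^-$ changes along them by at most $CB^{-2}+o(1)$. Hence the values of $\varphi^-(\cdot,t)$ at $y=\pm B\sqrt t$ differ by at least $2c_l^{1/2}|\mu|-CB^{-2}-o(1)$. If $\mu\neq0$, fix $B$ large. Then $\int_{|y|<B\sqrt t}|\Ut|\,dx\ge1/C$ for large $t$, which gives the lower bound.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{finite}}
The number of fronts increases only when a new rarefaction stronger than $\nu$ is divided. So it is locally bounded. Suppose that interactions first accumulate at time $t_*$, at a point $(x_*,t_*)$. As $t\uparrow t_*$, the fronts converge to a locally finite set of points. Choose an interaction point $(x,t)$ so close to $(x_*,t_*)$ that $x_*$ is the only one of these points that can be reached from it.

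By (F2), we can follow $+$ fronts from $(x,t)$, from one interaction to the next, up to time $t_*$. We can do the same with $-$ fronts. Both paths must end at $(x_*,t_*)$. This is impossible, since one moves strictly to the right and the other strictly to the left. \qed

\subsection{Proof of Lemma \ref{char}}
We work backward through the time slabs between consecutive interaction times. In each slab we assign to the curve a \emph{gap}, the set between two consecutive $+$ fronts of its region. A strong $+$ shock counts as a $+$ front for this purpose.

Suppose that the gap and the position at the top of the slab are given. Extend the sound speed outside the gap by its values next to the two bounding fronts. The extended function jumps only across $-$ fronts, which are transversal to the direction $c$. So $\dot y=c$ has a unique backward solution. Let the curve follow this solution until it meets a bounding front, and then follow that front to the bottom of the slab.

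A backward solution cannot meet a shock that satisfies the strict Lax inequalities. By (F3), any front that is followed therefore has $|\alpha|\le2\nu$. This gives (ii). The curve is stopped if it meets the strong $-$ shock, which is possible only from the right. This gives (i).

To choose the gap in the preceding slab, put each $+$ front on the side of its successor. Put a front that ends on a strong shock on the side of that shock. Positions are continuous at interaction times, so the curve lies in the closure of the gap defined in this way. Two curves in different gaps are separated by a front. Two curves in the same gap keep their order, by the uniqueness of the backward solution. This proves (iii). \qed

\end{document}
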